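# Sharp torsion thresholds in the homology of the space of long knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Budney and Cohen proved that the integral homology of the space 𝒦 of long knots in ℝ³ contains torsion of every prime-power order, and asked for the lowest degree in which each order occurs. We answer this for every odd prime power, and thereby determine the groups $H_i(\mathcal K;\mathbb Z[1/2])$ for all $i$. We also determine $H_1(\mathcal K;\mathbb Z)$. It contains elements of order 4, contrary to a theorem in their paper.

## 1. Introduction

Let $\mathcal K=\mathcal K_{3,1}$ be the space of long knots in $\mathbb R^3$, and let $\mathcal K_f$ be the component of a knot $f$. Let $i(p,n)$ be the least $i$ for which $H_i(\mathcal K;\mathbb Z)$ has an element of order $p^n$.

### Previous results

The main theorem of Budney and Cohen [BC, Theorem 1.3] expresses the homology of $\mathcal K$ over a field in terms of the homology of the space of prime knots. Integrally, it states that there is $p$-torsion of arbitrarily large order. They ask for the value of $i(p,n)$ in [BC, §8]. Their results [BC, §§7–9] give

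$$i(p,1)=2p-2,\qquad 2p-2\le i(p,n)\le 2p^n-1\qquad(p\text{ odd}),$$

$$i(2,1)=1,\qquad i(2,n)\le 2^n-1.$$

The homotopy types of the components are described recursively by Hatcher [H] and Budney [B1, B2], and operadically in [B4]. I know of no later improvement of the bounds above.

### New results

For an odd prime $p$, put $e_1(p)=2p-2$ and

$$e_n(p)=(2p-2)p^{n-1}+1+\sum_{j\ge1,\ 2^j<n}p^{\,n-2^j}\qquad(n\ge2).\tag{1}$$

Write $G^{\oplus\infty}$ for a countably infinite direct sum of copies of $G$.

**Theorem A.** *Let $p$ be an odd prime and $n\ge1$. Then $H_i(\mathcal K;\mathbb Z)$ has an element of order $p^n$ if and only if $i\ge e_n(p)$. Thus $i(p,n)=e_n(p)$. Moreover, for every $i\ge0$,*

$$H_i(\mathcal K;\mathbb Z[\tfrac12])\ \cong\ \Big(\mathbb Z[\tfrac12]\ \oplus\bigoplus_{p\text{ odd},\ n\ge1,\ e_n(p)\le i}\mathbb Z/p^n\Big)^{\oplus\infty}.$$

For every $n\ge2$, both the upper and the lower bound are new. For $p=3$ the comparison is as follows.

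| Order | 3 | 9 | 27 | 81 | 243 |
|---|---|---|---|---|---|
| Range for the first degree, from [BC] | 4 | 4–17 | 4–53 | 4–161 | 4–485 |
| First degree, by Theorem A | 4 | 13 | 40 | 118 | 355 |

The odd torsion in [BC] comes from cables and connected sums. Our extremal examples are iterated hyperbolic satellites, the case whose homology [BC, Theorem 1.3] does not give in closed form. Hyperbolic pieces are necessary to attain the bound when $n\ge2$ (Remark 4.3).

**Theorem B.**

1. *The torsion of $H_1(\mathcal K_f;\mathbb Z)$ is killed by 4, for every $f$.*
2. *If $f$ is the second iterated Whitehead double of a trefoil, then $H_1(\mathcal K_f;\mathbb Z)\cong\mathbb Z^2\oplus\mathbb Z/2\oplus\mathbb Z/4$.*
3. *We have $H_1(\mathcal K;\mathbb Z)\cong(\mathbb Z\oplus\mathbb Z/2\oplus\mathbb Z/4)^{\oplus\infty}$. Also $i(2,2)=1$, and $2\le i(2,n)\le2^{n-1}-1$ for $n\ge3$.*

This corrects [BC, Theorem 1.6], which asserts that only $\mathbb Z$ and $\mathbb Z/2$ occur in $H_1$. Remark 6.2 locates the discrepancy. I do not determine $i(2,n)$ for $n\ge3$.

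Formula (1) reflects two constraints on a mapping torus that cyclically permutes $m$ copies of a class of order $q$. The resulting torsion is killed by $qm$, and also by $q^2$. So one satellite operation can at most square the order, and each further operation costs an extra degree. We also have to show that connected sums, which obey no such squaring bound, never do better.

## 2. Results used

### 2.1 The components of 𝒦

Let $I:\mathcal K\to\mathcal K$ be knot inversion, the involution induced by a half-turn about a line perpendicular to the long axis. A knot $f$ is *invertible* if $I\mathcal K_f=\mathcal K_f$. Signed permutations act on $\mathcal K^s$, with a minus sign acting by $I$.

A *hyperbolic KGL* (knot generating link) is an oriented hyperbolic link $L=(L_0,\dots,L_s)$ in $S^3$ such that $(L_1,\dots,L_s)$ is an unlink. Given nontrivial knots $J_1,\dots,J_s$, the *splice* $(J_1,\dots,J_s)\bowtie L$ is a knot. Its exterior is obtained by gluing the exterior of each $J_i$ to that of $L$ along the $i$-th torus, interchanging meridian and longitude.

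Let $B_L$ be the group of isometries of $S^3\setminus L$ that extend to orientation-preserving diffeomorphisms of $S^3$ preserving the oriented component $L_0$. This group is finite cyclic [B2], and it acts on $L_1,\dots,L_s$ by signed permutations.

The unknot component is contractible. Every other knot $f$ is of one of the following three kinds, where the knots $J,J_i$ are trivial or have fewer JSJ pieces than $f$ [H, B1, B2, B3].

**(K1)** The knot $f$ is a cable of $J$, and $\mathcal K_f\simeq S^1\times\mathcal K_J$. Torus knots count as cables of the unknot.

**(K2)** The knot $f$ is a sum of $s\ge2$ prime knots $J_i$, and
$$\mathcal K_f\simeq\mathcal C_2(s)\times_{\Sigma_f}\prod_i\mathcal K_{J_i}.$$
Here $\mathcal C_2$ is the little squares operad, and $\Sigma_f$ permutes isotopic summands.

**(K3)** The knot is $f=(J_1,\dots,J_s)\bowtie L$, with $L$ a hyperbolic KGL and $s\ge0$. Let $A\subset B_L$ be the subgroup preserving $\prod_i\mathcal K_{J_i}\subset\mathcal K^s$. Then
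$$\mathcal K_f\simeq S^1\times\Big(SO(2)\times_A\prod_i\mathcal K_{J_i}\Big).$$
Here $A$ embeds in $SO(2)$, so the second factor is the mapping torus of a generator $g$ of $A$.

In particular, each component has finitely generated homology.

### 2.2 Cohen's calculation

Until the end of §4, fix an odd prime $p$, and write $R=\mathbb Z_{(p)}$ and $e_n=e_n(p)$. For a nonnegatively graded complex $C$ of free $R$-modules, put

$$E(C)=\bigoplus_{N\ge0}C_*(\mathcal C_2(N);R)\otimes_{R\Sigma_N}C^{\otimes N}.$$

Suppose the differential of $C$ vanishes mod $p$, and choose a homogeneous basis of $C$. We use the following results of F. Cohen [C, §§1 and 3]. See [GKR, §16] for the formulation for chain complexes.

The algebra $H_*(E(C);\mathbb F_p)$ is free graded-commutative on these generators:

- the basic Lie words $w$ in the basis of $C$, formed using the Browder bracket, which has degree 1;
- the classes $\xi^jw$ and $\zeta\xi^{j-1}w$, for $j\ge1$ and $w$ a basic word of odd degree.

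The basic words include the self-brackets $[u,u]$ of basic words of even degree. The operations $\xi$ and $\zeta$ multiply the number of occurrences of each letter by $p$, and

$$|\xi u|=p(|u|+1)-1,\qquad|\zeta u|=p(|u|+1)-2.$$

The product and bracket are also defined over $R$. The Bockstein $\beta$ is a derivation of the product, and

$$\beta\xi u=\zeta u+\operatorname{ad}^{p-1}(u)(\beta u),\qquad[u,\zeta v]=0.\tag{2}$$

## 3. Two elementary lemmas

An *elementary complex* is one of the following:

- $R[d]$, a copy of $R$ in degree $d$;
- the Moore complex $M(r,d)$, for $r\ge1$, with basis $x,y$, where $|x|=d$, $|y|=d+1$ and $\partial y=p^rx$.

A nonnegatively graded complex of free $R$-modules with finitely generated homology is homotopy equivalent to a finite sum of elementary complexes. Tensor products and permutations carry the usual Koszul signs.

**Lemma 3.1.** *Let $K$ be a tensor product of complexes, and let $O$ be a set of $m$ factors, each equal to $M(r,d)$. Multiplication by $p^rm$ on $K$ has a null-homotopy that commutes with all permutations of equal factors preserving $O$.*

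*Proof.* Define $h$ on $M(r,d)$ by $hx=y$ and $hy=0$. Then $\partial h+h\partial=p^r$. Take the sum, over the factors in $O$, of $h$ applied to that factor. ∎

This is the standard Euler homotopy of a Koszul complex.

The sequence $e_n$ is increasing. We need the following estimates for it.

**Lemma 3.2.** *Let $1\le r<n$, and put $k=n-r$ and $\Delta=e_n-p^ke_r$.*

*(a) If $n\le2r$, then $\Delta\le1$, with equality when $r$ is a power of two (including $r=1$).*

*(b) In all cases, $\Delta<p^k/2$.*

*(c) If $r\ge2$, then $\Delta\le p^{k-1}$.*

*Proof.* Put $S=1+\sum_{r<2^j<n}p^{n-2^j}$. Then
$$S\le1+p+\dots+p^{k-1}<p^k/2.$$
By (1), $\Delta=S$ if $r$ is a power of two, and $\Delta=S-p^k<0$ otherwise. This proves (b), and for the other parts we may assume that $r$ is a power of two.

If $n\le2r$, the sum in $S$ is empty, which proves (a). If $r\ge2$, every $2^j>r$ is at least $r+2$. Hence $S=1$ for $k=1$, and $S\le1+p+\dots+p^{k-2}$ for $k\ge2$. This proves (c). ∎

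## 4. The lower bound

Call a space or complex *admissible* if, for every $n\ge1$, its homology over $R$ has no element of order $p^n$ in degrees below $e_n$. A sum of elementary complexes is admissible exactly when each summand $M(r,d)$ has $d\ge e_r$.

We prove by induction that every $\mathcal K_f$ is admissible. A point is admissible, and taking a product with $S^1$ preserves admissibility. It remains to treat (K3) and (K2).

**Proposition 4.1.** *In case (K3), if all the $\mathcal K_{J_i}$ are admissible, then so is $\mathcal K_f$.*

*Proof.* The mapping torus of $g$ has the homology of the algebraic cone of $1-g$ on $C_*(\prod_i\mathcal K_{J_i};R)$.

Along each cycle of the signed permutation $g$, identify the factors with a single space $Y$, so that $g$ acts by
$$(z_1,\dots,z_\ell)\mapsto(\theta z_\ell,z_1,\dots,z_{\ell-1}),\qquad\theta\in\{1,I\}.$$
Since 2 is invertible in $R$, the complex $C_*(Y;R)$ is the sum of the two eigencomplexes of $\theta$. Replace each by a sum of elementary complexes.

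The Eilenberg–Zilber shuffle map is natural and symmetric. We may therefore replace the chains of the product, $g$-equivariantly, by a direct sum of tensor products of admissible elementary complexes. The map $g$ permutes these summands.

Suppose a summand $K$ has an orbit of length $t$. The contribution of this orbit is homotopy equivalent to
$$T=\operatorname{Cone}(1-\psi:K\to K),\qquad\psi=g^t.$$
Up to an overall sign, $\psi$ is a permutation of equal tensor factors. It suffices to show that $T$ is admissible.

If $K$ has no Moore factor, it has rank one and $\psi=\pm1$. Then $H_*(T)$ is torsion-free.

Otherwise choose a factor $M(r,d)$, and let $m$ be the length of its cycle under $\psi$. Then $d\ge e_r$, and $K$ vanishes below degree $md$. Suppose $H_i(T)$ has an element of order $p^n$. If $n\le r$, then $i\ge d\ge e_n$. So assume $k=n-r>0$.

Lemma 3.1, applied to one factor, shows that $p^r$ kills $H_*(K)$. In the exact sequence
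$$H_i(K)\longrightarrow H_i(T)\longrightarrow H_{i-1}(K),$$
both ends are killed by $p^r$, while the middle term is not. It follows that $n\le2r$ and $H_{i-1}(K)\ne0$. In particular, $i\ge md+1$.

Lemma 3.1, applied to the whole cycle, gives a null-homotopy of $p^rm$ that commutes with $\psi$. So $p^rm$ kills $H_*(T)$, and therefore $p^k\mid m$. By Lemma 3.2(a),
$$i\ge md+1\ge p^ke_r+1\ge e_n.\qquad∎$$

The next proof includes a homological stability argument. We read off the cofibre of multiplication by a class from Cohen's basis, as in the $E_k$-algebra approach to stability of [GKR].

**Proposition 4.2.** *If $C$ is a finite sum of admissible elementary complexes, then $E(C)$ is admissible. Consequently, in case (K2), if all the $\mathcal K_{J_i}$ are admissible, then so is $\mathcal K_f$.*

*Proof.* For the second assertion, let $Z$ be the disjoint union of the distinct spaces $\mathcal K_{J_i}$, and choose $C\simeq C_*(Z;R)$. Since $\Sigma_N$ acts freely on $\mathcal C_2(N)$, the complex $E(C)$ computes the homology of $\coprod_N\mathcal C_2(N)\times_{\Sigma_N}Z^N$. Up to homotopy, $\mathcal K_f$ is a component of that space.

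For the first assertion, write $C=\bigoplus_cC_c$, with $C_c$ elementary of lowest degree $d_c$. Then $E(C)$ is a direct sum of subcomplexes $E_{\mathbf m}$, where $\mathbf m=(m_c)$ records the number of tensor factors from each $C_c$. The complex $E_{\mathbf m}$ vanishes below degree $\sum m_cd_c$. Define the *excess* of one of its homology classes to be its degree minus $\sum m_cd_c$.

**Summands with no Moore factor.** These make up $E(C')$, where $C'$ has zero differential. Each basic word $w$ is then the reduction of a class over $R$, so $\beta w=0$. By (2) and induction on $j$,
$$\beta\xi^jw=\zeta\xi^{j-1}w.$$
Here $\xi^jw$ is an exterior generator and its Bockstein is a polynomial generator. The algebra on each such pair has $\beta$-homology $\mathbb F_p$.

So the second page of the Bockstein spectral sequence is generated by the words $w$. These lift to $R$, so all higher Bocksteins vanish and all torsion has order $p$. The image of $\beta$ lies in the ideal generated by the classes $\zeta\xi^{j-1}w$. These have degree at least $2p-2=e_1$, because $|w|\ge1$. Thus $E(C')$ is admissible.

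**Summands with a Moore factor.** Fix $c$ with $C_c=M(r,d)$ and $m=m_c\ge1$, and let $x$ be the bottom generator of $C_c$. Suppose $H_i(E_{\mathbf m})$ has an element of order $p^n$ and excess $\varepsilon$. If $n\le r$, then $i\ge d\ge e_n$. So assume $k=n-r>0$.

The homotopy of Lemma 3.1, summed over all factors from $C_c$, is equivariant and descends to $E_{\mathbf m}$. Thus $p^rm$ kills $H_*(E_{\mathbf m})$. It follows that
$$p^k\mid m,\qquad i\ge p^kd+\varepsilon.\tag{3}$$

Call the number of letters from $C_c$ in a monomial its *weight*. Both weight and excess are additive under products. Let $w$ be a basic word with $\ell$ letters, of which $t$ are top generators of Moore complexes. Cohen's generators satisfy the following.

| Generator | Weight at most | Excess |
|---|---|---|
| $w$ | $\ell$ | $\ell+t-1$ |
| $\xi^jw$ | $p^j\ell$ | $p^j(\ell+t)-1$ |
| $\zeta\xi^{j-1}w$ | $p^j\ell$ | $p^j(\ell+t)-2$ |

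If $\ell+t\ge2$, the excess is at least half the weight. If $\ell+t=1$, the weight is zero unless $w=x$. The generators $\xi^jx$ and $\zeta\xi^{j-1}x$ exist only when $d$ is odd. Their weight is $p^j$, and their excess is at least $p^j-2\ge p^j/3$.

*Case 1: $d$ is even.* Then $x$ is a polynomial generator, and every other generator has excess at least half its weight.

Let $\mathbf m'$ be obtained from $\mathbf m$ by lowering $m_c$ by one. Multiplication by the cycle $x$ is a chain map $E_{\mathbf m'}[d]\to E_{\mathbf m}$. It is injective on mod $p$ homology. Its cokernel there is spanned by the monomials not divisible by $x$, all of which have excess at least $m/2$.

So the cone of this map has no mod $p$ homology in excess below $m/2$. By finite generation, it has no homology over $R$ in that range either. Multiplication by $x$ is therefore surjective on $R$-homology in excess below $m/2$.

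The homology of the source is killed by $p^r(m-1)$. Since $p\mid m$, it is killed by $p^r$. Our element has order greater than $p^r$, so $\varepsilon\ge m/2$. Now (3) and Lemma 3.2(b) give
$$i\ge p^ke_r+p^k/2>e_n.$$

*Case 2: $d$ is odd and $r=1$.* Since $e_1$ is even, $d\ge e_1+1$. By (3) and Lemma 3.2(b),
$$i\ge p^ke_1+p^k>e_n.$$

*Case 3: $d$ is odd and $r\ge2$.* Now $x$ is an exterior generator, and every other generator has excess at least one third of its weight. So $E_{\mathbf m}$ has no homology in excess below $(m-1)/3$, either mod $p$ or over $R$. Hence
$$\varepsilon\ge\lceil(p^k-1)/3\rceil\ge p^{k-1}.$$
By (3) and Lemma 3.2(c), $i\ge p^ke_r+p^{k-1}\ge e_n$. ∎

This completes the induction. **Every component of $\mathcal K$ is admissible.**

**Remark 4.3.** For knots built only from cables and connected sums, an element of order $p^n$ with $n\ge2$ has degree strictly greater than $e_n$.

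To see this, repeat the induction with the hypothesis $d\ge e_r+1$ for $r\ge2$. The case $n\le r$ is immediate. For $n>r\ge2$, (3) and Lemma 3.2(b) give $i\ge p^k(e_r+1)>e_n$. For $r=1$, the inequalities in Cases 1 and 2 are already strict.

## 5. Knots attaining the bound

For a space $Y$, let $T_m(Y)$ be the mapping torus of the cyclic shift on $Y^m$. From now on, homology has integer coefficients unless stated otherwise.

**Lemma 5.1.** *Suppose $\mathbb Z/q$ is a direct summand of $H_d(Y)$.*

*(a) If $m$ is odd, then $\mathbb Z/(q\gcd(q,m))$ is a direct summand of $H_{md+1}(T_m(Y))$.*

*(b) If $q$ is even and $d$ is odd, then $\mathbb Z/2q$ is a direct summand of $H_{2d+1}(T_2(Y))$.*

*Proof.* Up to homotopy, $C_*(Y)$ has a summand $M$ with basis $x,y$, where $|x|=d$ and $\partial y=qx$. Let $K=M^{\otimes m}$, and let $\phi$ be the cyclic shift. Then $T=\operatorname{Cone}(1-\phi:K\to K)$ is, up to homotopy, a summand of $C_*(T_m(Y))$.

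Subtract $md$ from all degrees, keeping the same maps. We must compute $H_1(T)$, where
$$T_j=K_j\oplus K_{j-1},\qquad\partial(u,w)=(\partial u+(1-\phi)w,\,-\partial w).$$
Here $K_0=\mathbb Z\,x^{\otimes m}$. The module $K_1$ is free of rank one over $\Lambda=\mathbb Z[\phi]/(\phi^m-1)$, on the generator $y\otimes x^{\otimes(m-1)}$. Dividing the differential of $K$ by $q$ gives an acyclic complex, so
$$\partial K_2=q\cdot\ker(\partial:K_1\to K_0).$$

(a) An $m$-cycle is an even permutation, so $\phi=1$ on $K_0$. The map $\partial:\Lambda\to\mathbb Z$ is $q$ times the augmentation $\epsilon$. Let $\mathfrak a=\ker\epsilon$.

The 1-cycles of $T$ form the group $\mathfrak a\oplus\mathbb Z$. The boundaries are generated by $q\mathfrak a\oplus0$ and the elements $((1-\phi)w,-q\epsilon(w))$ for $w\in\Lambda$. Those with $w\in\mathfrak a$ generate $\mathfrak a^2\oplus0$, and $w=1$ gives one further relation. The group $\mathfrak a/\mathfrak a^2$ is cyclic of order $m$, generated by $s=1-\phi$. Writing $t=(0,1)$, we obtain
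$$H_1(T)=\langle s,t\mid ms=qs=0,\ s=qt\rangle\cong\mathbb Z/(q\gcd(q,m)).$$

(b) Now $\phi=-1$ on $K_0$. The 1-cycles are the pairs $(u,w)$ with $\partial u+2w=0$. Since $q$ is even, projection to $u$ identifies this group with $\Lambda$. The boundaries correspond to the ideal $(1-\phi,\ q(1+\phi))$, and the quotient is $\mathbb Z/2q$. ∎

**Lemma 5.2.** *For every knot $J$ and every $m\ge2$, there is a knot $f$ such that $H_*(T_m(\mathcal K_J))$ is a direct summand of $H_*(\mathcal K_f)$.*

*Proof.* Let $J'$ be the connected sum of a nontrivial cable of $J$ with the knot $8_{17}$, which is hyperbolic and non-invertible [K]. By uniqueness of prime decomposition, $J'$ is non-invertible. By (K1) and (K2), $\mathcal K_J$ is a homotopy retract of $\mathcal K_{J'}$. So it suffices to treat $J'$.

We use a theorem of Myers [M, Theorem 1.1]. In a compact connected orientable 3-manifold with no sphere boundary components, every knot is homotopic to one whose exterior is irreducible, boundary-irreducible, anannular and atoroidal. When the boundary consists of tori, this exterior is hyperbolic of finite volume by Thurston's theorem.

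Let $U$ be an oriented unknot in a small ball in the lens space $L(m,1)$. Apply Myers's theorem in the exterior of $U$ to a knot representing a generator of $\pi_1L(m,1)$. This gives a knot $k$, still representing a generator, such that $L(m,1)\setminus(k\cup U)$ is hyperbolic.

In $S^3$, the preimage $L_0$ of $k$ is connected, and the preimage of $U$ is an oriented unlink $(L_1,\dots,L_m)$. So $L=(L_0,\dots,L_m)$ is a hyperbolic KGL. The deck group lies in $B_L$. It permutes $L_1,\dots,L_m$ transitively and preserves their orientations.

Put $f=(J',\dots,J')\bowtie L$. The cyclic group $A$ of (K3) contains the deck group, so its generator permutes the $m$ factors in a single cycle. No element of $A$ involves a minus sign, because $J'$ is non-invertible. Therefore $\mathcal K_f\simeq S^1\times T_m(\mathcal K_{J'})$. ∎

**Proof of Theorem A.** We show by induction on $n$ that some component has a summand $\mathbb Z/p^n$ in degree $e_n$.

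For $n=1$, take the sum of $p$ copies of a trefoil, as in [BC]. The trefoil component is a circle up to homotopy. If $u$ is its fundamental class mod $p$, then $\beta\xi u=\zeta u\ne0$ in degree $2p-2$.

For $n\ge2$, let $r$ be the power of two with $r<n\le2r$. Choose $J$ such that $H_{e_r}(\mathcal K_J)$ has a summand $\mathbb Z/p^r$. Apply Lemmas 5.1(a) and 5.2 with $q=p^r$ and $m=p^{n-r}$. Since $m$ divides $q$, we obtain a summand $\mathbb Z/p^n$ in degree $p^{n-r}e_r+1$. This degree equals $e_n$ by Lemma 3.2(a).

A $t$-fold iterated cable of $f$ has component homotopy equivalent to $(S^1)^t\times\mathcal K_f$. So a cyclic summand that occurs in degree $d$ occurs in infinitely many components in every degree $i\ge d$. This applies to $\mathbb Z/p^n$ with $d=e_n$, and to $\mathbb Z$ with $d=0$.

Finally, $H_i(\mathcal K)$ is a countable direct sum of finitely generated abelian groups. By §4, it has no element of order $p^n$ when $i<e_n$. Both assertions follow. ∎

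## 6. The first homology group

### 6.1 Mapping classes

Let $X_f$ be the exterior of a nontrivial knot $f$. We use the following mapping class group form of (K1)–(K3), from [B2, §§2–3].

There is an isomorphism
$$\pi_1\mathcal K_f\cong G_f:=\pi_0\operatorname{Diff}(X_f\text{ rel }\partial).$$
Write $H(f)$ for its abelianization.

Identify $\partial X_f$ with $\mathbb R^2/\mathbb Z^2$. For $v\in\mathbb R^2$, let $\tau_v$ be the diffeomorphism supported in a collar that translates the parallel tori by $tv$, with $t$ rising from 0 to 1 towards the boundary. If $v\in\mathbb Z^2$, then $\tau_v$ is a central element of $G_f$. Let $\mu_f$ be this element for the meridian.

Write $X_f=V\cup X_{J_1}\cup\dots\cup X_{J_s}$, where $V$ is the JSJ piece containing $\partial X_f$. The three cases read as follows.

- **Cables.** We have $G_f=\langle\mu_f\rangle\times G_J$, with $\mu_f$ of infinite order. For a torus knot, $G_f=\langle\mu_f\rangle$.
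- **Sums.** We have $V=P\times S^1$, where $P$ is a disc with $s$ holes, and $G_f=(\prod G_{J_i})\rtimes\mathcal B$. The group $\mathcal B$ consists of the braids that preserve knot types. They move the holes by translations, and extend using fixed identifications between exteriors of the same type.
- **Hyperbolic splices.** We have $G_f=(\prod G_{J_i})\rtimes\mathbb Z^2$, where $\mathbb Z^2$ has basis $\mu_f$ and $a=\alpha\tau_{-v}$. Here $\alpha$ is a diffeomorphism of $X_f$ extending the isometry $g$ of $V$. The vector $v$ is a suitable lift of the translation that $g$ induces on $\partial X_f$.

An *inversion* of $X_f$ is an orientation-preserving diffeomorphism $\iota$ that has the form $z\mapsto c-z$ on the tori of a boundary collar. One exists exactly when $f$ is invertible, and conjugation by it induces $I_*$ on $H(f)$. In that case, put

$$\bar H(f)=H(f)/(1-I_*)H(f),\qquad\omega(f)=[\iota^2]\in\bar H(f)/2\bar H(f).$$

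The class $\omega(f)$ does not depend on $\iota$. Conjugating $\iota$ by $\tau_v$ changes $c$ arbitrarily and leaves $\iota^2$ unchanged. Replacing $\iota$ by $\iota k$, with $k\in G_f$, adds $2[k]$ to $[\iota^2]\in\bar H(f)$.

We will also use the following observation. An orientation-preserving diffeomorphism of $X_f$ that preserves $V$ acts on $\bigoplus_iH(J_i)$ by a signed permutation, with a minus sign acting by $I_*$. Hence:

> **(∗)** The coinvariants of $\bigoplus_iH(J_i)$ under a group of such diffeomorphisms form a direct sum with one term for each orbit. The term is $\bar H(J_i)$ if some element inverts $X_{J_i}$, and $H(J_i)$ otherwise.

### 6.2 Inverting a hyperbolic splice

For $f$ as in (K3), the semidirect product gives
$$H(f)=\mathbb Z\mu_f\oplus\mathbb Za\oplus\Big(\bigoplus_iH(J_i)\Big)_A.\tag{4}$$

Suppose $f$ is invertible. By uniqueness of the JSJ decomposition and hyperbolic rigidity (see [B2, §3]), we may choose an inversion $\iota$ that restricts to an isometry $\rho$ of $V$. Then $\iota'=\iota\alpha$ is another inversion, restricting to $\rho g$. Both $\rho$ and $\rho g$ are symmetries of $(S^3,L)$. They are involutions, since their squares are isometries fixing $\partial X_f$ pointwise.

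Let $B$ be the group of coinvariants of $\bigoplus_iH(J_i)$ under $\alpha$ and $\iota$. Both $\iota^2$ and $\iota'^2$ lie in $\prod G_{J_i}$, so they have classes in $B$.

**Lemma 6.1.** *Put $w=[\iota'^2]-[\iota^2]\in B$. Then*
$$\bar H(f)=(\mathbb Z/2)\mu_f\ \oplus\ (\mathbb Za\oplus B)/\langle2a-w\rangle.\tag{5}$$
*In $B/2B$ we have*
$$[\iota^2]=\sum_{\rho L_i=-L_i}\omega(J_i)+\sum_{\rho L_i=L_i}\mu_{J_i},\tag{6}$$
*where $i\ge1$ and the components are regarded as oriented. The same formula holds for $\iota'$, with $\rho g$ in place of $\rho$.*

*Proof.* The collar map $\tau_v$ commutes with $\alpha$, and conjugation by $\iota$ inverts it. Therefore
$$\iota a\iota^{-1}a=\iota\alpha\iota^{-1}\alpha=(\iota'\iota^{-2}\iota'^{-1})\,\iota'^2.$$
So $I_*a+a$ lies in the last summand of (4), and its image in $B$ is $w$. Since $I_*\mu_f=-\mu_f$, this proves (5).

For (6), consider the action of $\rho$ on the tori $T_i=\partial X_{J_i}$. There are three possibilities.

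*The map $\rho$ exchanges two tori.* The two corresponding components of $\iota^2$ are conjugate under $\iota$. They cancel in $B/2B$.

*The map $\rho$ reverses $L_i$.* Then $\iota$ restricts to an inversion of $X_{J_i}$, which contributes $\omega(J_i)$.

*The map $\rho$ preserves the oriented component $L_i$.* Then it acts on $T_i$ by a translation through $u/2$, for some $u\in H_1(T_i)=\mathbb Z^2$. We have $u\notin2\mathbb Z^2$, because $\rho$ is a nontrivial isometry. On $X_{J_i}$ we can write $\iota=k\tau_{u/2}$ with $k\in G_{J_i}$. Its square is $k^2\tau_u$, so the contribution is $[\tau_u]$.

It remains to find $u$ mod 2. Let $\lambda:H_1(V)\to\mathbb Z$ be linking number with $L_i$, which is $\rho$-invariant. Let $\gamma$ be the straight path in $T_i$ from a point $z$ to $\rho z=z+u/2$. The involution $\rho$ has a fixed point on $\partial X_f$. Let $\delta$ be a path in $V$ from that point to $z$.

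The chain $\sigma=\delta+\gamma-\rho\delta$ is a cycle, and $\sigma+\rho\sigma=\gamma+\rho\gamma$ represents $u$. Hence $\lambda(u)=2\lambda(\sigma)$ is even. Since $u$ is nonzero mod 2, it is congruent mod 2 to the longitude of $L_i$. That longitude is the meridian of $J_i$, so the contribution is $\mu_{J_i}$. ∎

### 6.3 Proof of Theorem B(1)

Call a pair $\Omega\subset Q$ of abelian groups *tame* if the torsion subgroups of both $\Omega$ and $Q/\Omega$ are killed by 2. The torsion of $Q$ is then killed by 4. Direct sums of tame pairs are tame.

Define $\Omega(f)\subset H(f)$ recursively as the subgroup generated by $\mu_f$ and the images of the groups $\Omega(J_i)$. For invertible $f$, let $\bar\Omega(f)$ be its image in $\bar H(f)$. We prove the following statements together by induction.

1. The pair $\Omega(f)\subset H(f)$ is tame.
2. If $f$ is invertible, then $\bar\Omega(f)\subset\bar H(f)$ is tame, and $\omega(f)$ has a representative in $\bar\Omega(f)$.

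By induction, each group of coinvariants in (∗) forms a tame pair with the image of $\bigoplus\Omega(J_i)$.

**Cables.** We have $H(f)=\mathbb Z\mu_f\oplus H(J)$, which gives statement 1. If $f$ is invertible, then so is $J$, by uniqueness of the companion. Complex conjugation in $S^3\subset\mathbb C^2$ gives an involution of the Seifert piece $V$ that acts as $z\mapsto-z$ on its boundary tori. Extend it by an inversion of $X_J$. Then
$$\bar H(f)=(\mathbb Z/2)\mu_f\oplus\bar H(J),\qquad\omega(f)=\omega(J),$$
which gives statement 2. For a torus knot the terms involving $J$ are absent, so $\bar H(f)=(\mathbb Z/2)\mu_f$ and $\omega(f)=0$.

**Sums.** We have
$$H(f)=H_1(\mathcal B)\oplus\Big(\bigoplus_iH(J_i)\Big)_{\mathcal B}.$$
Rotation of the circle factor of $V$ shows that $\mu_f=\sum\mu_{J_i}$. So $\Omega(f)$ is the image of $\bigoplus\Omega(J_i)$.

The abelianization $H_1(\mathcal B)$ of a coloured braid group is free abelian. It has one generator for each unordered pair of types, possibly equal, carried by two distinct strands. Its coordinates are the corresponding winding numbers. This gives statement 1.

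Suppose $f$ is invertible. Place the holes symmetrically with respect to a reflection of $P$, with the invertible summands on the axis and the others in mutually inverse pairs. Take the product of this reflection with a reflection of $S^1$. Extend it over the $X_{J_i}$ by maps depending only on their knot types.

The resulting inversion normalizes $\mathcal B$, and so preserves the displayed splitting. It acts on $H_1(\mathcal B)$ as minus a permutation of the basis. The coinvariants of $H_1(\mathcal B)$ are therefore a sum of copies of $\mathbb Z$ and $\mathbb Z/2$. The other summand is covered by (∗). Exchanged pairs cancel in $\omega(f)$, so $\omega(f)$ is the sum of the $\omega(J_i)$ over the invertible summands. This gives statement 2.

**Hyperbolic splices.** Statement 1 follows from (4) and (∗). Suppose $f$ is invertible, and let $\Omega_B\subset B$ be the image of $\bigoplus\Omega(J_i)$. This pair is tame.

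By (6) and induction, both $[\iota^2]$ and $[\iota'^2]$ lie in $\Omega_B+2B$. This proves the assertion about $\omega(f)$. It also lets us write $w=w_0+2b$, with $w_0\in\Omega_B$ and $b\in B$.

The relation in (5) now reads $2(a-b)=w_0$. The group $B$ injects into $\bar H(f)$, and so
$$\bar\Omega(f)\cong\mathbb Z/2\oplus\Omega_B,\qquad\bar H(f)/\bar\Omega(f)\cong\mathbb Z/2\oplus B/\Omega_B.$$
This pair is tame, which completes the induction. ∎

### 6.4 Proof of Theorem B(2) and B(3)

Let $W=(W_0,W_1)$ be the Whitehead link. We use two of its standard symmetries.

- The generator $g$ of $B_W$ reverses $W_1$. This is why the component of the Whitehead double of a torus knot is a circle times a Klein bottle [B2; BC, §1].
- Like every two-bridge link, $W$ has a strong inversion, which reverses both components.

Thus, if $J$ is invertible, then $J\bowtie W$ is invertible and its group $A$ is all of $B_W$.

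Let $J$ be a trefoil, and put $f_1=J\bowtie W$ and $f_2=f_1\bowtie W$. Apply Lemma 6.1 to $f_1$. By (∗) and the torus knot case above,
$$B=\bar H(J)=(\mathbb Z/2)\mu_J,\qquad\omega(J)=0.$$

Since $g$ reverses $W_1$, exactly one of $\rho$ and $\rho g$ preserves the orientation of $W_1$. By (6), one of the classes $[\iota^2]$ and $[\iota'^2]$ is $\mu_J$, and the other is zero. So $w=\mu_J$, and (5) gives
$$\bar H(f_1)=\mathbb Z/2\ \oplus\ \langle a,\mu_J\mid2a=\mu_J,\ 2\mu_J=0\rangle\cong\mathbb Z/2\oplus\mathbb Z/4.$$

Now apply (4) to $f_2$:
$$H_1(\mathcal K_{f_2})=\mathbb Z^2\oplus\bar H(f_1)\cong\mathbb Z^2\oplus\mathbb Z/2\oplus\mathbb Z/4.$$
This proves part (2).

The iterated cables of $f_2$ supply infinitely many copies of each of these three cyclic groups. By part (1), no other cyclic summands occur. This determines $H_1(\mathcal K)$, and shows that $i(2,2)=1$ and $i(2,n)\ge2$ for $n\ge3$.

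By Lemmas 5.1(b) and 5.2, a summand $\mathbb Z/2^n$ in odd degree $d$ yields a summand $\mathbb Z/2^{n+1}$ in degree $2d+1$. Starting from $\mathbb Z/4$ in degree 1, we obtain $\mathbb Z/2^n$ in degree $2^{n-1}-1$ for every $n\ge2$. This proves part (3). ∎

**Remark 6.2.** The induction in [BC, Proposition 8.3] asserts that $H(f)$ splits into subgroups on which $I_*$ acts by $+1$ and by $-1$. Its hyperbolic step uses the fact that inversion respects the bundle in (K3). However, inversion need not preserve a section of that bundle, even in homology.

For the knot $f_1$ above, $(1+I_*)a=\mu_J$, and $\mu_J$ is not divisible by 2 in $H(f_1)\cong\mathbb Z^2\oplus\mathbb Z/2$. If the asserted splitting existed, the image of $1+I_*$ would lie in $2H(f_1)$.
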